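# The Runge–Gross theorem for atoms and molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Runge–Gross uniqueness theorems for $N$ electrons in $\mathbb R^3$ with Coulomb repulsion and point nuclei, without analyticity in time. The density determines the external potential in three settings:

- the potentials differ by a uniform field and the field of charges confined to a compact region where the density is positive;
- the potentials are arbitrary, of finite smoothness, and the density has a polynomial tail;
- the potentials are built from finitely many real-analytic spatial profiles, with no condition on the density.

In the first and third settings we also prove Lipschitz stability. We show that the conditions on the density hold for dense sets of initial states. The proof follows the Volterra–Gronwall scheme that Choulli and Kian used for a parabolic inverse problem.

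## 1. The problem and the results

### 1.1 Setting

On $L^2=L^2(\mathbb R^{3N};\mathbb C^{2^N})$ consider the operator with domain $H^2$

$$H_0=\sum_{j=1}^N\big(-\Delta_j+V_0(x_j)\big)+\sum_{j<l}w(x_j-x_l)+\kappa,\qquad V_0(x)=-\sum_m\frac{q_m}{|x-R_m|},\quad w(x)=\frac{\lambda}{|x|}.$$

There are finitely many nuclei, and $\lambda\in\mathbb R$. The constant $\kappa$ only changes a phase. We take it large, so that $H_0\ge1$. A *state* is a nonzero antisymmetric element of $L^2$.

Write $\hat f=\sum_jf(x_j)$. The evolution and the density are given by

$$i\dot\Psi=(H_0+\hat v(t))\Psi,\quad \Psi(0)=\Psi_0,\qquad \rho(t,x)=N\int|\Psi(t,x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N. \tag{1.1}$$

The Runge–Gross problem [RG] asks whether two potentials that produce the same density from the same $\Psi_0$ differ only by a function of $t$. This statement is the foundation of time-dependent density functional theory.

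### 1.2 Previous results

Fournais, Lampart, Lewin and Sørensen [FLLS] made the argument of [RG] rigorous for smooth $V_0,w,\Psi_0$ and smooth potentials whose difference is analytic in time. They showed that the argument breaks down at finite order for Coulomb singularities, and stated the Coulomb case as an open question.

Other approaches treat linear response at a ground state [vL2] or pure dipole fields [RPB], or assume an unproved bound on a response function [RvL].

The strongest results are due to Lauritsen, Lewin and Oldenburg. On the torus, with Coulomb repulsion and strictly positive density, they prove local existence and uniqueness of the potential. They treat densities analytic in space in [LLO1, LLO2], and densities in $C^0H^4\cap C^1H^2\cap C^2L^2$ with potentials in $C^0H^2$ in [LLO3]. These results exclude point nuclei, which [LLO1] lists as an important open problem. The whole space is left open in [LLO2].

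We prove uniqueness with point nuclei and in the whole space at once.

### 1.3 New results

A real potential is *admissible* if

$$v(t,x)=b(t,x)+E(t)\cdot x,\qquad b\in C^1([0,T];W^{1,\infty}(\mathbb R^3)),\quad E\in C([0,T];\mathbb R^3).$$

Initial states lie in

$$\mathcal D=\{\Psi\in H^2:H_0\Psi\in H^1\},\qquad \|\Psi\|_{\mathcal D}=\|H_0\Psi\|_{H^1}.$$

This space contains every eigenfunction of $H_0+\hat b$, for every $b\in W^{1,\infty}$.

For $k\in\mathbb Z^3$, let $Q_k$ and $Q_k^*$ be the closed cubes with centre $k$ and sides $1$ and $3$. Let $\|\cdot\|_{s,k}$ be the norm of $H^s(Q_k\times\mathbb R^{3N-3})$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, put

$$m_k=\langle k\rangle^{-2},\qquad o_k(u)=\min_{c\in\mathbb R}\|u-c\|_{L^{3/2}(Q_k^*)},$$

$$\mathcal T=\{\Psi\in D(H_0^3):\ \|H_0^j\Psi\|_{0,k}=O(m_k)\text{ for }j=0,1,2,3\}.$$

Let $\Psi_0\in\mathcal D$ be a state. Let $v_1,v_2$ be admissible, with densities $\rho_1,\rho_2$. Put $u=v_2-v_1$ and $r=\rho_2-\rho_1$. We consider three alternative hypotheses.

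**(A)** There is a compact set $K\subset[0,T]\times\mathbb R^3$ on which $\rho_1>0$, such that $u(t,\cdot)$ is harmonic outside $K_t=\{x:(t,x)\in K\}$ for every $t$.

**(B)** $v_1,v_2\in C^1([0,T];W^{3,\infty})$, $\Psi_0\in\mathcal T$, and $\rho_1(t,x)\ge c\langle x\rangle^{-4}$ for some $c>0$.

**(C)** All $u(t,\cdot)$ lie in one finite-dimensional space $\mathcal W$ of real-analytic, globally Lipschitz functions.

**Theorem 1 (uniqueness).** *Assume (A), (B) or (C). If $\rho_1=\rho_2$ on $[0,T]\times\mathbb R^3$, then $v_2-v_1$ depends only on $t$.*

**Theorem 2 (stability).** *Assume (A) or (C). The quantity*

$$\delta(t)=\|r(t)\|_{W^{2,3/2}}+\sum_k\|\dot r(t)\|_{L^3(Q_k)}+\|\ddot r(t)\|_{W^{-2,3/2}}$$

*is bounded on $[0,T]$, and*

$$\sup_ko_k(u(t))\le C\sup_{s\le t}\delta(s).$$

*The constant depends on $v_2$ only through $K$ or $\mathcal W$ and a bound on the norms of $b_2$ and $E_2$.*

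**Theorem 3 (the conditions on the density).**

1. *If the lower bound on $\rho_1$ in (A) or (B) holds at $t=0$, and the rest of that hypothesis holds, then the whole hypothesis holds on some $[0,T']$ with $T'>0$.*
2. *Let $N\ge2$ and let $v_1$ be admissible. Then $\rho_1>0$ on all of $[0,T]\times\mathbb R^3$ for a dense $G_\delta$ set of states in $\mathcal D$.*
3. *Let $N\ge2$ and let $v_1\in C^1([0,T];W^{3,\infty})$ tend to $0$ as $|x|\to\infty$. The states $\Psi_0\in\mathcal T$ with $\inf_{[0,T]\times\mathbb R^3}\langle x\rangle^4\rho_1>0$ are dense among antisymmetric functions in $H^2$.*

**Theorem 4 (point nuclei on the torus).** *Replace $\mathbb R^3$ by $\mathbb R^3/\mathbb Z^3$ and $|x|^{-1}$ by the periodic Coulomb potential, and take $E=0$. If $\rho_1>0$, then Theorems 1 and 2 hold for all admissible $v_1,v_2$, with the torus as the only cube.*

Hypothesis (A) is the natural one in electrostatics. It allows laser fields in the dipole approximation and arbitrary compactly supported admissible potentials. It also allows potentials $\nu(t)*|x|^{-1}$ of compactly supported charges $\nu\in C^1([0,T];L^p)$ with $p>3$.

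By Theorem 3(1), it applies for a positive time to any bound state whose density is positive where the charges start. For $N\le2$, as in helium and H$_2$, the ground state has a positive spatial wave function, so this is no restriction. By Theorem 3(2), it applies on the whole time interval for generic initial states.

Hypothesis (B) puts no structural condition on the potentials. Hypothesis (C), the easiest case, puts no condition on the density.

In particular, uniqueness holds unconditionally for all states in $\mathcal D$ and all finite sums $\sum_i\sigma_i(t)f_i(x)$, with $\sigma_i\in C^1$ and $f_i\in W^{1,\infty}$ real-analytic. These classes meet the four requirements (H1)–(H4) of [FLLS]. The class of states is invariant under the flow and contains all eigenfunctions. The class of potentials contains the constants and is stable under freezing time.

**What is not proved.** The nuclei are fixed. We do not construct a potential for a prescribed density. We do not treat exponentially decaying states together with potentials that are unrestricted at infinity.

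### 1.4 Method

Choulli and Kian [CK] recover a time-dependent coefficient of a parabolic equation from a boundary measurement. They differentiate the measurement in time until the unknown appears undelayed, multiplied by a known nonvanishing factor. The other terms involve only the past of the unknown. This gives a Volterra inequality, and Gronwall's lemma yields Lipschitz stability.

Here the undelayed term is $\operatorname{div}(\rho\nabla u)$ in van Leeuwen's force balance equation [vL1]. We use the form of that equation from [LLO1]. As in the uniqueness argument of [LLO3], we work at the level of the $H^1$ energy.

There are two new obstacles.

- Point nuclei destroy the centre-of-mass smoothness on which [LLO1–3] rely. We use time regularity instead, and close the estimate with $u$ measured only in $L^{3/2}$.
- The operator $\operatorname{div}(\rho\nabla\,\cdot)$ degenerates at infinity. We show that it still controls the local oscillations $o_k(u)$, and we remove the slowly varying part of $u$ by a gauge transformation.

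## 2. Preliminaries

We view a wave function as a function of $x=x_1$ with values in $\mathfrak h=L^2(\mathbb R^{3N-3};\mathbb C^{2^N})$. The norm and inner product of $\mathfrak h$ are written $|\cdot|$ and $(\cdot,\cdot)$, so $\rho=N|\Psi|^2$. For a wave function, $\nabla$ is the gradient in all $3N$ variables. Put $p_j=-i\nabla_j$.

The Sobolev, Morrey and Agmon inequalities give

$$\|\psi\|_{L^6(Q_k;\mathfrak h)}\le C\|\psi\|_{1,k},\qquad \|\psi\|_{C^{1/2}(Q_k;\mathfrak h)}\le C\|\psi\|_{2,k},\qquad \sup_{Q_k}|\psi|^2\le C\|\psi\|_{1,k}\|\psi\|_{2,k}. \tag{2.1}$$

The first is the scalar inequality applied to $|\psi|$. The others follow by pairing with unit vectors of $\mathfrak h$.

### The evolution

For real $\Theta(t,x)$, the substitution $\Psi=e^{-i\hat\Theta}\psi$ preserves the density and changes (1.1) by

$$p_j\mapsto p_j-\nabla\Theta(x_j),\qquad v\mapsto v-\dot\Theta. \tag{2.2}$$

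As usual, we define the solution of (1.1) by taking $\Theta=-A(t)\cdot x$ with $A(t)=-\int_0^tE$. Then

$$i\dot\psi=H(t)\psi,\qquad H(t)=H_0+B(t),\qquad B=2A\cdot\sum_jp_j+N|A|^2+\hat b.$$

The map $t\mapsto B(t)$ is $C^1$, both as an operator $H^1\to L^2$ and as an operator $H^2\to H^1$.

Kato's theorem [K] applies to semibounded self-adjoint operators with a common domain and $C^1$ dependence on time. It gives a unitary propagator $U(t,s)$, strongly continuous on $L^2$ and $H^2$, such that $U(\cdot,s)\xi\in C_tH^2\cap C_t^1L^2$ solves the equation for $\xi\in H^2$. By interpolation, $U$ is also strongly continuous on $H^1$. It acts on all of $L^2$ and preserves antisymmetry.

**Lemma 1.** *Let $Z\in C_tH^2\cap C^1_tL^2$ solve $i\dot Z=HZ+S$ with $S\in C^1_tL^2$. Then*

$$\dot Z(t)=U(t,s)\dot Z(s)-i\int_s^tU(t,\sigma)(\dot BZ+\dot S)(\sigma)\,d\sigma. \tag{2.3}$$

*If $\xi\in\mathcal D$, then $U(\cdot,s)\xi\in C_t\mathcal D\cap C^1_tH^1$, with norm at most $C\|\xi\|_{\mathcal D}$.*

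*Proof.* We have $\dot Z\in C_tL^2\cap C^1_tH^{-2}$ and $i\ddot Z=H\dot Z+\dot BZ+\dot S$. For $\zeta\in H^2$, differentiate $\langle U(\sigma,t)\zeta,\dot Z(\sigma)\rangle$ in $\sigma$. This gives (2.3).

For $Z=U(\cdot,s)\xi$ we have $\dot Z(s)\in H^1$ and $\dot BZ\in C_tH^1$. Hence $\dot Z\in C_tH^1$, and $H_0Z=i\dot Z-BZ\in C_tH^1$, with the stated bounds. ∎

For a solution starting in $\mathcal D$, put $\bar\mu_k=\sup_t(\|\psi\|_{2,k}+\|\dot\psi\|_{1,k})$. Then (2.1) gives

$$\|\psi\|_{C^{1/2}([0,T]\times Q_k;\mathfrak h)}\le C\bar\mu_k,\qquad \|\rho(t)\|_{W^{1,6}(Q_k)}\le C\bar\mu_k^2. \tag{2.4}$$

By Hölder's inequality, $\rho\in C([0,T];L^1\cap W^{1,6}\cap W^{2,3/2})$ and $\sum_k\|\dot\rho\|_{L^3(Q_k)}\le C\|\psi\|_{H^1}\|\dot\psi\|_{H^1}$.

### Force balance

With $\partial_\alpha$ acting on $x_1$, define

$$\tau_{\alpha\beta}(x)=N\operatorname{Re}\big(\partial_\alpha\Psi(x),\partial_\beta\Psi(x)\big),\qquad F(x)=N(N-1)\big(\Psi(x),\nabla w(x-x_2)\Psi(x)\big).$$

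Hardy's inequality in $x_2$ gives $|F|\le C|\nabla\Psi|^2$. Since $|\nabla\Psi|\in L^2\cap L^6$, both $\tau$ and $F$ lie in $L^{3/2}$.

**Lemma 2.** *In the sense of distributions,*

$$\ddot\rho=4\operatorname{div}\operatorname{div}\tau-\Delta^2\rho+2\operatorname{div}\big(\rho\nabla(V_0+v)+F\big). \tag{2.5}$$

*Proof.* Let $f\in C_c^\infty(\mathbb R^3)$ be real, and put

$$G=\sum_j\big(\nabla f(x_j)\cdot(p_j+A)+(p_j+A)\cdot\nabla f(x_j)\big).$$

Then $\frac d{dt}\int f\rho=\langle\psi,G\psi\rangle$, and therefore

$$\frac{d^2}{dt^2}\int f\rho=-2\int\rho\,E\cdot\nabla f+2\operatorname{Re}\langle G\psi,-iH\psi\rangle.$$

For antisymmetric $\psi\in C_c^\infty$, integration by parts shows that the last term equals

$$4\int\tau:D^2f-\int\rho\,\Delta^2f-2\int\big(\rho\nabla(V_0+b)+F\big)\cdot\nabla f.$$

This uses only that the potentials belong to $W^{1,1}_{\rm loc}$. By Hardy's inequality both expressions are continuous on $H^2$, so the identity extends to our $\psi$. ∎

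We have $\nabla(V_0+v)\in L^{6/5}+L^\infty$, and both $W^{2,3/2}$ and $W^{1,3}$ embed in $L^{12}$. Testing with $f\in W^{2,3}$ therefore gives, for any function $\varrho$,

$$\|\Delta^2\varrho\|_{W^{-2,3/2}}+\|\operatorname{div}(\varrho\nabla(V_0+v))\|_{W^{-2,3/2}}\le C\|\varrho\|_{W^{2,3/2}}. \tag{2.6}$$

Together with (2.5), this shows that $\delta$ is bounded.

## 3. Propagation of polynomial decay

In this section $v\in C^1([0,T];W^{3,\infty})$, so $E=0$ and $\psi=\Psi$. Put $g=g_y=\langle x_1-y\rangle^{-2}$. Constants do not depend on $y\in\mathbb R^3$.

Since $\sum_k\langle k-y\rangle^{-4}\langle k\rangle^{-4}\le C\langle y\rangle^{-4}$, we have, for $s=0,1,2$,

$$\|\xi\|_{s,k}=O(m_k)\iff\|g_y\xi\|_{H^s}=O(\langle y\rangle^{-2}). \tag{3.1}$$

For $f=f(x_1)$, put $D_f=2\nabla f\cdot\nabla_1+\Delta f$, so that $H_0(f\xi)=fH_0\xi-D_f\xi$. This identity shows that multiplication by a $W^{3,\infty}$ function of one particle is bounded on $\mathcal D$.

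The first-order operator $D_gg^{-1}$ has coefficients bounded with all their derivatives. Hence the same identity gives

$$\|g\xi\|_{H^2}\le C(\|gH_0\xi\|+\|g\xi\|),\qquad \|g\xi\|_{\mathcal D}\le C(\|gH_0\xi\|_{H^1}+\|g\xi\|). \tag{3.2}$$

The next lemma trades two powers of decay for two derivatives, in the spirit of Hunziker [H].

**Lemma 3.** *For $\xi\in H^2$ and $\xi\in\mathcal D$ respectively,*

$$\|gU(t,s)\xi\|\le C\|g\xi\|_{H^2},\qquad \|gU(t,s)\xi\|_{H^1}\le C\|g\xi\|_{\mathcal D}.$$

*Proof.* Write $U=U(t,s)$ and $\zeta=g\xi$. For $0<\varepsilon<1$ and $\alpha\in\{1,2,3\}$, put $\vartheta=\varepsilon^{-1}\sin(\varepsilon(x_1-y)_\alpha)$. All derivatives of $\vartheta$ of positive order are bounded uniformly in $\varepsilon$. Define

$$Z_0=U\zeta,\qquad Z_1=\vartheta Z_0-U(\vartheta\zeta),\qquad Z_2=2\vartheta Z_1-\vartheta^2Z_0+U(\vartheta^2\zeta).$$

Then $Z_1$ and $Z_2$ vanish at $t=s$. Since $D_{\vartheta^2}=2\vartheta D_\vartheta+2|\nabla\vartheta|^2$,

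$$(i\partial_t-H)Z_1=D_\vartheta Z_0,\qquad (i\partial_t-H)Z_2=2D_\vartheta Z_1-2|\nabla\vartheta|^2Z_0.$$

Duhamel's formula gives $\|Z_0\|_{H^2}+\|Z_1\|_{H^1}+\|Z_2\|\le C\|\zeta\|_{H^2}$.

If $\zeta\in\mathcal D$, then $D_\vartheta Z_0$ is bounded in $C^1_tL^2$ by Lemma 1. Thus (2.3) gives $\|\dot Z_1\|\le C\|\zeta\|_{\mathcal D}$. The equation for $Z_1$ then gives $\|Z_1\|_{H^2}\le C\|\zeta\|_{\mathcal D}$, and Duhamel's formula gives $\|Z_2\|_{H^1}\le C\|\zeta\|_{\mathcal D}$.

The functions $g$, $g\vartheta$ and $g\vartheta^2$ are uniformly bounded in $W^{1,\infty}$. Therefore

$$gU(\vartheta^2\zeta)=gZ_2-2g\vartheta Z_1+g\vartheta^2Z_0$$

satisfies both asserted bounds. As $\varepsilon\to0$, $\vartheta^2\zeta\to(x_1-y)_\alpha^2\zeta$ in $L^2$, and the bounds pass to the limit. Finally, $\xi=\zeta+\sum_\alpha(x_1-y)_\alpha^2\zeta$. ∎

**Lemma 4.** *If $\Psi_0\in\mathcal T$, then $\|\Psi(t)\|_{2,k}+\|\dot\Psi(t)\|_{1,k}\le Cm_k$ on $[0,T]$.*

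*Proof.* By (3.1) and (3.2), $\|g\Psi_0\|_{\mathcal D}+\|gH(0)\Psi_0\|_{\mathcal D}\le C\langle y\rangle^{-2}$. Apply Lemma 3 to $\Psi(t)=U(t,0)\Psi_0$ and to (2.3). Since $\dot B$ commutes with $g$ and is bounded on $\mathcal D$,

$$\|g\Psi(t)\|_{H^1}+\|g\dot\Psi(t)\|_{H^1}\le C\langle y\rangle^{-2}+C\int_0^t\|g\Psi(s)\|_{\mathcal D}\,ds.$$

By (3.2) and $H_0\Psi=i\dot\Psi-\hat v\Psi$, the left side controls $\|g\Psi(t)\|_{\mathcal D}$. Apply Gronwall's lemma and take $y=k$. ∎

## 4. Inverting the undelayed term

In this section $\rho=\rho_1$, and $u$ denotes a real, globally Lipschitz function of $x$ alone. Define

$$\|u\|_*=\sup_ko_k(u)\ \text{ in cases (A) and (C)},\qquad \|u\|_*=\Big(\sum_km_k^2\,o_k(u)^2\Big)^{1/2}\ \text{ in case (B)}.$$

In all cases $\|u\|_*\le C\|\nabla u\|_\infty$, and $\|u\|_*=0$ only if $u$ is constant.

We will use the following observation twice. Suppose that $u\in H^1_{\rm loc}$ and that $\nabla u$ is bounded outside a ball. Then

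$$\operatorname{div}(\rho\nabla u)=0\implies\int\rho|\nabla u|^2=0. \tag{4.1}$$

To see this, test with $\chi(x/L)u$, where $0\le\chi\in C_c^\infty$ equals $1$ on the unit ball. Since $u=O(|x|)$ at infinity, the cutoff error is at most $C\int_{|x|>L}\rho$, which tends to $0$.

**Lemma 5.** *In cases (A) and (C) there is a constant $C$, independent of $t$, such that*

$$\|u\|_*\le C\|\operatorname{div}(\rho(t)\nabla u)\|_{W^{-2,3/2}}$$

*whenever $u$ is harmonic outside $K_t$ (case A), or $u\in\mathcal W$ (case C).*

*Proof in case (C).* If the right side vanishes, then (4.1) gives $\nabla u=0$ on the nonempty open set $\{\rho(t)>0\}$. By analyticity, $u$ is constant. The right side is continuous in $(t,u)$. Now use the compactness of $[0,T]$ and of the unit sphere of $\mathcal W$ modulo constants.

*Proof in case (A).* **Step 1: the exterior region.** Choose $R$ with $K_t\subset\{|x|<R\}$ for all $t$, and put $\Omega_0=\{|x|<R+7\}$.

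Each $\partial_\alpha u$ is bounded and harmonic for $|x|>R$. It therefore has a limit $c_1$ at infinity, and its mean on the sphere of radius $s$ has the form $c_1+c_2/s$. So $c_1$ is controlled by the means at radii $R+1$ and $R+2$. The maximum principle and interior estimates give

$$\sup_{|x|\ge R+1}|\nabla u|\le C\|u\|_{L^{3/2}(\Omega_0)}. \tag{4.2}$$

Every $Q_k^*$ lies in $\Omega_0$ or in $\{|x|\ge R+1\}$. Hence $\|u\|_*\le C\|u\|_{L^{3/2}(\Omega_0)}$.

**Step 2: compactness.** Suppose the lemma is false. Then there are $t_n\to t$ and Lipschitz functions $u_n$, harmonic outside $K_{t_n}$, such that

$$\int_{\Omega_0}u_n=0,\qquad\|u_n\|_{L^{3/2}(\Omega_0)}=1,\qquad \ell_n:=\operatorname{div}(\rho(t_n)\nabla u_n)\to0\text{ in }W^{-2,3/2}.$$

By (4.2), $u_n$ is bounded in $L^{3/2}_{\rm loc}$. The functions $z_n=\rho(t_n)u_n$ satisfy

$$\Delta z_n=\ell_n+\operatorname{div}\big(u_n\nabla\rho(t_n)\big), \tag{4.3}$$

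and $u_n\nabla\rho(t_n)$ is bounded in $L^{6/5}_{\rm loc}$.

Let $\chi\in C_c^\infty$. Then $(1-\Delta)(\chi z_n)$ is the sum of a null sequence in $W^{-2,3/2}$ and a bounded sequence in $W^{-1,6/5}$. So $\chi z_n$ is the sum of a null sequence in $L^{3/2}$ and a bounded sequence in $W^{1,6/5}$. By Rellich's theorem, $z_n$ is precompact in $L^{3/2}_{\rm loc}$.

Since $\rho(t_n)\to\rho(t)$ uniformly, $u_n$ is precompact in $L^{3/2}_{\rm loc}(\Omega)$, where $\Omega=\{\rho(t)>0\}$.

Every compact subset of $\mathbb R^3\setminus K_t$ misses $K_{t_n}$ for large $n$. By harmonicity, $u_n$ is also locally precompact in $\mathbb R^3\setminus K_t$.

These two open sets cover $\mathbb R^3$. So a subsequence converges in $L^{3/2}_{\rm loc}(\mathbb R^3)$ to some $u$ with mean $0$ and norm $1$ on $\Omega_0$. The limit is harmonic outside $K_t$ and satisfies (4.2).

**Step 3: the limit is constant.** Write $\rho=\rho(t)$. From (4.3), $\Delta(\rho u)=\operatorname{div}(u\nabla\rho)$.

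If $u\in L^q_{\rm loc}(\Omega)$, elliptic regularity gives $\rho u\in W^{1,s}_{\rm loc}(\Omega)$ with $1/s=1/q+1/6$. Dividing by $\rho$ gives $u\in W^{1,s}_{\rm loc}(\Omega)$. Using Sobolev's embedding between steps, apply this with

$$(q,s)=(3/2,\,6/5),\quad(2,\,3/2),\quad(3,\,2).$$

Thus $u\in H^1_{\rm loc}(\mathbb R^3)$ and $\operatorname{div}(\rho\nabla u)=0$. By (4.1), $u$ is locally constant on $\Omega\supset K_t$. It is therefore harmonic on $\mathbb R^3$ and constant on a nonempty open set, so it is constant. This contradicts its normalization. ∎

**Lemma 6.** *Assume (B) and fix $t$. Suppose that $\Gamma\ge0$ and*

$$\Big|\int\rho\nabla u\cdot\nabla f\Big|\le\int\Gamma\,(|D^2f|+|\nabla f|)\qquad\text{for all }f\in C_c^\infty. \tag{4.4}$$

*Then $\|u\|_*^2\le C\sum_km_k^{-2}\|\Gamma\|^2_{L^{3/2}(Q_k)}$, with $C$ independent of $t$.*

*Proof.* We may assume that the sum is finite. By (B), Lemma 4 and (2.4),

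$$\rho\ge cm_k^2\ \text{ on }Q_k^*,\qquad\|\rho\|_{W^{1,6}(Q_k^*)}\le Cm_k^2.$$

By duality, $\|u\|_*$ is the supremum of $\int u\varphi$ over finite sums $\varphi=\sum\varphi_k$. Here $\varphi_k\in L^3$ is supported in $Q_k^*$, has integral zero, and $\sum m_k^{-2}\|\varphi_k\|_3^2\le1$. Fix such a $\varphi$.

Let $\mathcal X$ be the Hilbert space of functions $f\in H^1_{\rm loc}$ with $\|f\|_{\mathcal X}^2=\int\rho|\nabla f|^2<\infty$, modulo constants. It contains $u$. Poincaré's inequality on each $Q_k^*$ gives $|\int\varphi\xi|\le C\|\xi\|_{\mathcal X}$. So there is $f\in\mathcal X$ with $\|f\|_{\mathcal X}\le C$ and

$$\int\rho\nabla f\cdot\nabla\xi=\int\varphi\,\xi\qquad\text{for all }\xi\in\mathcal X.$$

In particular, $-\Delta f=\rho^{-1}\nabla\rho\cdot\nabla f+\rho^{-1}\varphi$. The coefficient $\rho^{-1}\nabla\rho$ is bounded in $L^6(Q_k^*)$ uniformly in $k$.

Apply the interior $W^{2,s}$ estimate for $\Delta$ on nested cubes, with $s=3/2,\,2,\,3$ in turn. The first two applications improve $\nabla f$ from $L^2$ to $L^3$ and then to $L^6$. The third gives

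$$\|\nabla f\|_{W^{1,3}(Q_k)}\le C\big(\|\nabla f\|_{L^2(Q_k^*)}+m_k^{-2}\|\varphi\|_{L^3(Q_k^*)}\big).$$

Consequently $[f]^2:=\sum_km_k^2\|\nabla f\|^2_{W^{1,3}(Q_k)}\le C$.

We claim that (4.4) holds for this $f$. Both sides are continuous for the seminorm $[\,\cdot\,]$, so it suffices to approximate $f$ by test functions. For unit vectors $\omega$, Hardy's inequality reads

$$\int_1^\infty s^{-4}|f(s\omega)-f(\omega)|^2ds\le\frac49\int_1^\infty s^{-2}|\partial_sf(s\omega)|^2ds.$$

Integrating over $\omega$ gives $\int\langle x\rangle^{-6}|f|^2<\infty$. For $f_L=\chi(x/L)f$ we have

$$\|\nabla(f-f_L)\|_{W^{1,3}(Q_k)}\le C\big(\|\nabla f\|_{W^{1,3}(Q_k)}+\langle k\rangle^{-1}\|f\|_{L^2(Q_k)}\big).$$

The left side vanishes for fixed $k$ and large $L$. By dominated convergence, $[f-f_L]\to0$. Mollifying $f_L$ proves the claim.

Finally,

$$\int u\varphi=\int\rho\nabla u\cdot\nabla f\le C\,[f]\Big(\sum_km_k^{-2}\|\Gamma\|^2_{L^{3/2}(Q_k)}\Big)^{1/2}.\qquad∎$$

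## 5. The Volterra inequality: proofs of Theorems 1, 2 and 4

Now $u=v_2-v_1$ again. In case (B) we assume $r=0$, so $\delta=0$. Define the continuous functions

$$n(t)=\|u(t)\|_*,\qquad I(t)=\int_0^tn(s)\,ds.$$

### Step 1: removing the slowly varying part of $u$

Fix a radial mollifier $\eta$ supported in the unit ball. Convolution with $\eta$ preserves affine functions. Put

$$h=u-\eta*u,\qquad a(t)=-\int_0^t\nabla(\eta*u)(s)\,ds.$$

Neither changes when a function of $t$ is added to $u$. Therefore

$$\|h(t)\|_{L^{3/2}(Q_k)}\le Co_k(u(t)),\qquad\|a(t)\|_{W^{2,\infty}(Q_k)}\le C\int_0^to_k(u(s))\,ds. \tag{5.1}$$

Since $u$ is Lipschitz, $h$ is also bounded, and $a$ is bounded in $W^{2,\infty}(\mathbb R^3)$.

Let $A$, $B$, $H$ and $\psi_1$ be the objects of Section 2 for $v_1$. Define $\psi_2=e^{i\hat\Theta}\Psi_2$, where

$$\Theta=-A\cdot x+\int_0^t\eta*u=\int_0^tE_2\cdot x+\int_0^t\eta*(b_2-b_1).$$

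The last term is bounded with all its spatial derivatives, and so is its time derivative. By Lemma 1, $\psi_1,\psi_2\in C_tH^2\cap C^1_tH^1$.

By (2.2), the difference $\phi=\psi_2-\psi_1$ satisfies

$$i\dot\phi=H\phi+M\psi_2+\hat h\psi_2,\qquad\phi(0)=0, \tag{5.2}$$

where

$$M=\sum_j\Big(2a(x_j)\cdot(p_j+A)-i(\operatorname{div}a)(x_j)+|a(x_j)|^2\Big).$$

Put $\mu_k(t)=\|\psi_1\|_{2,k}+\|\psi_2\|_{2,k}+\|\dot\psi_1\|_{1,k}$. We always have $\sum_k\mu_k^2\le C$. In case (B), Lemma 4 gives $\mu_k\le Cm_k$. So in every case

$$\sum_k\mu_k(t)^2\,o_k(u(s))^2\le Cn(s)^2\qquad\text{for all }s,t. \tag{5.3}$$

By (5.1), (5.3), Minkowski's inequality and antisymmetry,

$$\sum_k\mu_k^2\|a\|^2_{W^{2,\infty}(Q_k)}\le CI^2,\qquad\text{and hence}\qquad\|M\psi_2\|_{H^1}\le CI. \tag{5.4}$$

Let $\xi\in H^1$ be antisymmetric, and let $\zeta$ be $\dot\psi_1$ or $\psi_2$. Hölder's inequality with exponents $(3/2,6,6)$ on each cube gives

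$$|\langle\xi,\hat h\zeta\rangle|\le N\int|h|\,|\xi|\,|\zeta|\,dx\le C\sum_ko_k(u)\,\mu_k\|\xi\|_{1,k}\le Cn\|\xi\|_{H^1}. \tag{5.5}$$

### Step 2: the past of $u$ controls $\phi$

Take $\kappa$ large enough that $\mathcal E=\langle\phi,H\phi\rangle$ is comparable to $\|\phi\|_{H^1}^2$. By (5.2) and $\operatorname{Re}\langle i\dot\phi,\dot\phi\rangle=0$,

$$\dot{\mathcal E}=\langle\phi,\dot B\phi\rangle-2\operatorname{Re}\langle\hat h\psi_2,\dot\phi\rangle-2\operatorname{Re}\langle M\psi_2,\dot\phi\rangle.$$

The first term is at most $C\mathcal E$.

For the second term, use $2\operatorname{Re}\langle\hat h\psi_j,\dot\psi_j\rangle=\int h\dot\rho_j$ for $j=1,2$. This gives

$$2\operatorname{Re}\langle\hat h\psi_2,\dot\phi\rangle=\int h\,\dot r-2\operatorname{Re}\langle\phi,\hat h\dot\psi_1\rangle.$$

No derivative falls on $h$ or $\phi$. By (5.1) and (5.5), this term is at most $Cn(\delta+\|\phi\|_{H^1})$ in absolute value.

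For the third term, insert (5.2) and use $\operatorname{Re}\langle M\psi_2,iM\psi_2\rangle=0$. By (5.4) and (5.5),

$$|\operatorname{Re}\langle M\psi_2,\dot\phi\rangle|\le|\langle M\psi_2,H\phi\rangle|+|\langle M\psi_2,\hat h\psi_2\rangle|\le CI(\|\phi\|_{H^1}+n).$$

Altogether, $\dot{\mathcal E}\le C(\mathcal E+n^2+I^2+\delta^2)$. Since $\mathcal E(0)=0$ and $I(t)^2\le T\int_0^tn^2$, we obtain

$$\|\phi(t)\|_{H^1}^2+I(t)^2\le C\int_0^t(n^2+\delta^2)\,ds. \tag{5.6}$$

### Step 3: $\phi$ controls the present value of $u$

Subtracting the two equations (2.5) gives

$$\begin{aligned}2\operatorname{div}(\rho_1\nabla u)={}&\ddot r+\Delta^2r-2\operatorname{div}\big(r\nabla(V_0+v_2)\big)\\&-4\operatorname{div}\operatorname{div}(\tau_2-\tau_1)-2\operatorname{div}(F_2-F_1).\end{aligned} \tag{5.7}$$

The nuclear force appears only multiplied by $r$.

Put $\Gamma=2|\tau_2-\tau_1|+|F_2-F_1|$. The tensors $\tau_1$ and $\tau_2$ are the same quadratic expression in $(\nabla_1+iA)\psi_1$ and $(\nabla_1+iA+ia)\psi_2$, respectively. The difference of these two vectors is $(\nabla_1+iA)\phi+ia\psi_2$.

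In $F_j$ the gauge factors cancel, and Hardy's inequality in $x_2$ applies. We obtain, pointwise in $x$,

$$\Gamma\le C\sum_{j=1,2}\big(|\nabla\psi_j|+|\psi_j|\big)\,\big(|\nabla\phi|+|\phi|+|a||\psi_2|\big).$$

Estimate the first factor in $L^6(Q_k)$ and the second in $L^2(Q_k)$. This gives

$$\|\Gamma\|_{L^{3/2}(Q_k)}\le C\mu_kd_k,\qquad d_k=\|\phi\|_{1,k}+\mu_k\|a\|_{L^\infty(Q_k)}.$$

By (5.4), $\sum_kd_k^2\le C(\|\phi\|^2_{H^1}+I^2)$.

In cases (A) and (C), Cauchy–Schwarz gives $\|\Gamma\|_{L^{3/2}}\le C(\|\phi\|_{H^1}+I)$. We then apply Lemma 5 to (5.7), using (2.6).

In case (B), equation (5.7) with $r=0$ implies (4.4). We apply Lemma 6, using $\mu_k\le Cm_k$.

In every case,

$$n(t)\le C\big(\delta(t)+\|\phi(t)\|_{H^1}+I(t)\big). \tag{5.8}$$

### Step 4: Gronwall's lemma

Combining (5.6) and (5.8) gives the Volterra inequality

$$n(t)^2\le C\sup_{s\le t}\delta(s)^2+C\int_0^tn(s)^2\,ds.$$

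Gronwall's lemma yields $n(t)\le C\sup_{s\le t}\delta(s)$. This proves Theorem 2. If $r=0$, then $n=0$, so $u(t,\cdot)$ is constant for every $t$. This proves Theorem 1. ∎

*Proof of Theorem 4.* Repeat the proof of case (A), with the torus in place of $Q_k$, $Q_k^*$, $K_t$ and $\Omega_0$. Step 1 of Lemma 5 and the cutoffs are not needed. The periodic Coulomb potential has the same local singularity, so Hardy's inequality holds with the full $H^1$ norm on the right. The bound on $\Gamma$ already contains these lower-order terms. All other steps are unchanged. ∎

## 6. Proof of Theorem 3

**Part 1.** In case (A), use the continuity of $\rho_1$ and the compactness of $K$. In case (B), Lemma 4 and (2.4) give

$$|\Psi_1(t,x)-\Psi_0(x)|\le Ct^{1/2}\langle x\rangle^{-2},$$

so the lower bound persists for a short time. (Cazenave and Naumkin [CN] use the persistence of polynomial lower bounds for nonlinear Schrödinger equations.)

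The remaining parts use a standard dimension count.

**Lemma 7.** *Let $N\ge2$, let $v$ be admissible, and let $\Lambda=[0,T]\times[-R,R]^3$. Let $\mathcal Y\subset\mathcal D$ be a dense subspace of the antisymmetric part of $H^2$. Then there is a finite-dimensional space $X\subset\mathcal Y$ with the following property. For every antisymmetric $\Psi_0\in\mathcal D$ and almost every $\xi\in X$, the density of the solution starting at $\Psi_0+\xi$ is positive on $\Lambda$.*

*Proof.* For $z=(t,x)$, put $e_z\xi=(U(t,0)\xi)(x)\in\mathfrak h$. By Lemma 1 and (2.4), $z\mapsto e_z$ is $\frac12$-Hölder continuous as an operator from $\mathcal D$ to $\mathfrak h$.

Evaluation at $x$ has infinite rank on antisymmetric $H^2$ functions. To see this, take Slater determinants with one orbital nonzero at $x$ and the other $N-1\ge1$ orbitals vanishing near $x$. Since $U(t,0)$ is an isomorphism of this space, $e_z$ has infinite rank on it, and hence on $\mathcal Y$.

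So $e_z$ is injective on some subspace of $\mathcal Y$ of real dimension $9$. For $z'$ near $z$, $e_{z'}$ is uniformly bounded below on that subspace. Cover $\Lambda$ by finitely many such neighbourhoods, and let $X$ be the span of the corresponding subspaces.

Fix a ball $X_0\subset X$. By Fubini's theorem, uniformly in $z\in\Lambda$,

$$\operatorname{meas}\{\xi\in X_0:|e_z(\Psi_0+\xi)|\le s\}\le Cs^9.$$

Cover $\Lambda$ by $O(\varepsilon^{-4})$ balls of radius $\varepsilon$ with centres $z_i\in\Lambda$. If $\xi\in X_0$ and $e_z(\Psi_0+\xi)=0$ for some $z\in\Lambda$, then $|e_{z_i}(\Psi_0+\xi)|\le C\varepsilon^{1/2}$ for some $i$. These $\xi$ form a set of measure $O(\varepsilon^{-4+9/2})$. Let $\varepsilon\to0$. ∎

**Part 2.** Positivity on $\Lambda$ is an open condition in $\mathcal D$ by (2.4). It is a dense condition by Lemma 7. Take $R=1,2,\dots$ and apply Baire's theorem.

**Part 3.** Say that $\xi$ has *tail* $\Xi\in\mathfrak h$ if, for every Schwartz function $\alpha$,

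$$\langle y\rangle^2\int\alpha(x-y)\,\xi(x)\,dx\rightharpoonup\Big(\int\alpha\Big)\Xi\quad\text{weakly in }\mathfrak h\text{ as }|y|\to\infty. \tag{6.1}$$

Write $H(t)=-\Delta_1+H'(t)+J(t)$, where

$$J(t)=V_0(x_1)+v(t,x_1)+\sum_{j\ge2}w(x_1-x_j).$$

The operator $H'(t)$ acts on $\mathfrak h$. Let $U'$ be its propagator.

**Lemma 8.** *Let $v\in C^1([0,T];W^{3,\infty})$ tend to $0$ as $|x|\to\infty$. If $\|\xi\|_{2,k}=O(m_k)$ and $\xi$ has tail $\Xi$, then $U(t,0)\xi$ has tail $U'(t,0)\Xi$.*

*Proof.* By (3.1) and Lemma 3, $\|g_yU(s,0)\xi\|\le C\langle y\rangle^{-2}$. So the left side of (6.1) for $U(t,0)\xi$ is bounded. It therefore suffices to test it against vectors $\Xi'\in H^2(\mathbb R^{3N-3})$. Put

$$\alpha_s=e^{i(s-t)\Delta}\bar\alpha,\qquad\Xi'_s=U'(s,t)\Xi',\qquad G_y(s)=\alpha_s(x_1-y)\,\Xi'_s.$$

Then $i\partial_sG_y=(H-J)G_y$, so

$$\langle y\rangle^2\Big|\frac d{ds}\langle G_y(s),U(s,0)\xi\rangle\Big|\le C\|g_y^{-1}J(s)G_y(s)\|.$$

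We claim that the right side is uniformly bounded and tends to $0$ as $|y|\to\infty$. For the term containing $v$, this follows from the decay of $v$.

For the Coulomb terms, note that $\gamma_s=|\cdot|^{-2}*(\langle\cdot\rangle^4|\alpha_s|^2)$ is bounded and vanishes at infinity. The squared norms of these terms are constant multiples of $\gamma_s(R_m-y)$ and $(\Xi'_s,\gamma_s(x_j-y)\Xi'_s)$. They tend to $0$, the latter by dominated convergence. This proves the claim.

Integrate over $s\in[0,t]$, apply (6.1) at $s=0$, and use that $\int\alpha_s$ does not depend on $s$. ∎

We now construct the initial states. Let $\Phi\in C_c^\infty$ be antisymmetric. Let $\varphi_1=\langle x\rangle^{-2}$ with spin up, and let $\varphi_2,\dots,\varphi_N\in C_c^\infty$ be linearly independent orbitals. For $\varepsilon>0$, put

$$\Psi^\sharp=\Phi+\varepsilon\,\varphi_1\wedge\dots\wedge\varphi_N.$$

For large $|x|$ we have $\Psi^\sharp(x)=\langle x\rangle^{-2}\Xi$ with $0\ne\Xi\in C_c^\infty$. So $\|\Psi^\sharp\|_{2,k}=O(m_k)$, and $\Psi^\sharp$ has tail $\Xi$.

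Let $\beta\in C_c^\infty((0,T))$ be a probability density supported close to $0$, and put

$$\Psi^\flat=\int\beta(s)\,e^{-isH_0}\Psi^\sharp\,ds.$$

Applying $H_0^j$ replaces $\beta$ by $(-i\partial_s)^j\beta$. Hence Lemma 3, with $v=0$, shows that $\Psi^\flat\in\mathcal T$.

Let $H_0'$ denote $H'$ for $v=0$. By Lemma 8 and dominated convergence, $\Psi^\flat$ has tail $\int\beta(s)e^{-isH_0'}\Xi\,ds$. This is nonzero when $\beta$ is supported close enough to $0$. The states $\Psi^\flat$ obtained in this way are dense among antisymmetric $H^2$ functions. In particular, the antisymmetric part of $\mathcal T$ is dense.

Let $\Psi(t)$ be the solution with potential $v_1$ starting at such a $\Psi^\flat$. By Lemma 8, it has a tail of constant norm $c_0>0$. We claim that there are $c,R>0$ with

$$\langle x\rangle^2|\Psi(t,x)|\ge c\qquad\text{for }|x|\ge R,\ 0\le t\le T. \tag{6.2}$$

Otherwise there are $t_n\to t$ and $|y_n|\to\infty$ with $\langle y_n\rangle^2|\Psi(t_n,y_n)|\to0$. By Lemma 4 and (2.4),

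$$\limsup_n\ \sup_{|x|\le s}\ \langle y_n\rangle^2|\Psi(t,y_n+x)|\le Cs^{1/2}\qquad(0<s\le1).$$

In (6.1), take for $\alpha$ a probability density supported in $|x|\le s$. This gives $c_0\le Cs^{1/2}$ for every small $s$, a contradiction. So (6.2) holds.

Finally, apply Lemma 7 with this $R$ and with $\mathcal Y$ the antisymmetric part of $\mathcal T$. By Lemma 4, applied to a basis of $X$, the bound (6.2) persists with $c/2$ for the initial state $\Psi^\flat+\xi$ whenever $\xi\in X$ is small. For almost every such $\xi$, the density is also positive on the compact set $\Lambda$.

For these states $\langle x\rangle^4\rho_1$ is bounded below on $[0,T]\times\mathbb R^3$, and they come arbitrarily close to $\Psi^\flat$. This proves Part 3. ∎

## References

[CK] M. Choulli, Y. Kian, *Stability of the determination of a time-dependent coefficient in parabolic equations*, arXiv preprint (February 2012).

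[CN] T. Cazenave, I. Naumkin, *Local existence, global existence, and scattering for the nonlinear Schrödinger equation*, Commun. Contemp. Math. 19 (2017).

[FLLS] S. Fournais, J. Lampart, M. Lewin, T. Ø. Sørensen, *Coulomb potentials and Taylor expansions in time-dependent density-functional theory*, Phys. Rev. A 93 (2016); arXiv:1603.02219.

[H] W. Hunziker, *On the space-time behavior of Schroedinger wavefunctions*, J. Math. Phys. 7 (1966).

[K] T. Kato, *Integration of the equation of evolution in a Banach space*, J. Math. Soc. Japan 5 (1953). See also M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Section X.12.

[LLO1] A. B. Lauritsen, M. Lewin, J. Oldenburg, *The inverse problem of time-dependent density functional theory on the torus*, arXiv:2609.08984.

[LLO2] A. B. Lauritsen, M. Lewin, J. Oldenburg, *Time-dependent density functional theory with Coulomb interactions*, arXiv:2609.08983.

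[LLO3] A. B. Lauritsen, M. Lewin, J. Oldenburg, *Sobolev theory for the inverse problem of time-dependent density functional theory on the torus*, arXiv:2611.22942.

[RG] E. Runge, E. K. U. Gross, *Density-functional theory for time-dependent systems*, Phys. Rev. Lett. 52 (1984), 997.

[RPB] M. Ruggenthaler, M. Penz, D. Bauer, *General Runge–Gross-type theorem for dipole laser-matter interactions*, Phys. Rev. A 81 (2010).

[RvL] M. Ruggenthaler, R. van Leeuwen, *Global fixed point proof of time-dependent density-functional theory*, EPL 95 (2011); arXiv:1011.3375.

[vL1] R. van Leeuwen, *Mapping from densities to potentials in time-dependent density-functional theory*, Phys. Rev. Lett. 82 (1999), 3863.

[vL2] R. van Leeuwen, *Key concepts in time-dependent density-functional theory*, Int. J. Mod. Phys. B 15 (2001), 1969.
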